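\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cont{\mathfrak{c}}
\newcommand\grp[1]{\langle{#1}\rangle}

\title[Dense images of subsets of abelian groups]{A short proof of the Hewitt-Marczewski-Pondiczery type theorem for abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\tau$ be an uncountable cardinal, and let $S$ be a subset of an abelian group $G$ with $|nS|\ge\tau$ for all integers $n\ge1$. Dikranjan and Shakhmatov proved that:
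\begin{itemize}
\item[(i)] some homomorphism $\pi:G\to\T^{2^\tau}$ maps $S$ onto a dense set;
\item[(ii)] $\pi$ can be made injective when $|G|\le 2^{2^\tau}$.
\end{itemize}
We give a short proof of their theorem in its general form, for $\tau$-wide sets and all infinite $\tau$. The coordinates of $\pi$ are constructed independently of each other. The first step of each construction serves injectivity, and the remaining steps serve density. We also recover the application to Markov's potential density problem.
\end{abstract}

\maketitle

Throughout, $\N=\{1,2,\dots\}$, $\omega=|\N|$ and $\cont=2^\omega$. For an infinite cardinal $\kappa$, the least infinite $\tau$ with $\kappa\le2^\tau$ is written $\log\kappa$. The distance from $0$ to a point $t$ of the circle $\T=\R/\Z$ is $\|t\|$. A statement holds {\em for all large $\alpha<\tau$\/} if there is $\gamma<\tau$ such that it holds whenever $\gamma\le\alpha<\tau$.

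All groups are abelian. We write $\grp{X}$ for the subgroup generated by a set $X$, $nX$ for $\{nx:x\in X\}$, and $\Z(p)$ for $\Z/p\Z$. A {\em character\/} is a homomorphism into $\T$. We freely use Baer's theorem: a homomorphism from a subgroup of $G$ into a divisible group, such as $\T^\kappa$ or $\R$, extends to $G$ \cite[Theorem 21.1]{Fu}. In particular, every non-zero element of a group lies outside the kernel of some character.

\section{Introduction}

By the Hewitt-Marczewski-Pondiczery theorem \cite[Theorem 2.3.15]{Eng}, the group $\T^{2^\tau}$ has a dense subset of size $\tau$ for each infinite cardinal $\tau$. Dikranjan and Shakhmatov \cite{DS} asked when a dense subset can be obtained as the image of a prescribed subset $S$ of a group $G$ under a homomorphism, or even a monomorphism. They showed that it suffices for $S$ to be $\tau$-wide (Definition~\ref{def:wide}), with the unavoidable restriction $|G|\le2^{2^\tau}$ for monomorphisms.

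The prototype of this result is Weyl's theorem \cite{W}, by which each infinite set of integers has dense image under some embedding of $\Z$ into $\T$. Tkachenko and Yaschenko \cite{TY} used dense images in $\T^\omega$ to study Markov's problem \cite{Mar} of describing the {\em potentially dense\/} subsets of a group, that is, those that are dense in some Hausdorff group topology. The theorem of \cite{DS} was applied there to the same problem for uncountable sets. Countable sets were treated in \cite{DS2}.

The proof in \cite{DS} maintains a monomorphism into $\T^{2^\tau}$ while generators $x_\alpha\in S$ are adjoined one by one. Each step splits into two cases, according to whether $x_\alpha$ has finite or infinite order over its predecessors. Each case needs a further transfinite recursion through the coordinates to prevent new relations \cite[Lemmas 4.1--4.4]{DS}. The resulting map is then extended to $G$ by \cite[Lemma 3.17]{DSF}.

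We observe that there is no need to prevent new relations. Let $H$ be generated by all the $x_\alpha$. If each target in the torus is aimed at cofinally often, then density depends only on the values of each coordinate at $x_\alpha$ for large $\alpha$, and the meaning of ``large'' may vary with the coordinate. So we may assign a coordinate to each non-zero $h\in H$ and start that coordinate from any character that does not vanish at $h$. Both inner recursions disappear, as does the extension of isomorphisms, and what remains is one lemma about a single character. The passage from $H$ to $G$ is done by splitting the coordinates into two halves.

The choice of the elements $x_\alpha$, and the plan of steering them towards $\tau$ many targets by means of equally spaced roots, are taken from \cite{DS}. Approximating arbitrary functions by characters on a sparse set is the subject of the theory of $\varepsilon$-Kronecker sets and related interpolation sets; see \cite{GaH,GH1,GH2,KR,Y}. Lemma~\ref{lem:char} is an elementary statement of this kind. The principle that one can localize the approximating character by discarding a small part of the set also belongs to that theory \cite[Theorem 2.2.13]{GH2}. Cantuba \cite{C} recently applied it to homomorphisms into $\T^\cont$, for countable independent sets of elements of infinite order. Our contribution is to use this principle to obtain injectivity, for all wide sets and all cardinals.

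Sections~\ref{sec:statement} and~\ref{sec:markov} state the theorem and derive its consequences. The complete proof is in Sections~\ref{sec:lemmas} and~\ref{sec:proof}. Section~\ref{sec:countable}, which is not needed for the theorem, carries the argument over to the case $\tau=\omega$ for sets that are not wide.

\section{Dense images of a subset in $\T^\kappa$}\label{sec:statement}

\begin{definition}[\cite{DS}]\label{def:wide}
For an infinite cardinal $\tau$, a subset $S$ of a group is {\em $\tau$-wide\/} if $nS\not\subseteq\grp{S'}$ whenever $n\in\N$, $S'\subseteq S$ and $|S'|<\tau$.
\end{definition}

\begin{proposition}\label{prop:wide}
A $\tau$-wide set $S$ satisfies $|nS|\ge\tau$ for all $n\in\N$. The converse holds when $\tau$ is uncountable.
\end{proposition}

\begin{proof}
For the first claim, note that $nS=nS'\subseteq\grp{S'}$ for some $S'\subseteq S$ with $|S'|=|nS|$. For the second, $|S'|<\tau$ implies $|\grp{S'}|\le|S'|+\omega<\tau$.
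\end{proof}

Here is the main theorem, which we prove in Section~\ref{sec:proof}. Its case $\kappa=2^\tau$ consists of Theorem~2.3 and Corollary~2.4 of \cite{DS}.

\begin{theorem}\label{thm:main}
Let $\tau$ and $\kappa$ be infinite cardinals with $\tau\le\kappa\le2^\tau$, and let $S$ be a $\tau$-wide subset of a group $G$. There are a subgroup $H$ of $G$ of size $\tau$ and a homomorphism $\pi:G\to\T^\kappa$ such that:
\begin{itemize}
\item[(i)] $\pi$ is injective on $H$;
\item[(ii)] $\pi(H\cap S)$ is dense in $\T^\kappa$;
\item[(iii)] $\pi$ is injective on $G$, provided that $|G|\le2^\kappa$.
\end{itemize}
\end{theorem}

For $\tau=\omega$ the hypothesis can be relaxed. This is essentially known from \cite[Theorem 3.1]{DS2}, and a direct proof is given in Section~\ref{sec:countable}.

\begin{proposition}\label{prop:countable}
For $\tau=\omega$, the conclusion of Theorem~\ref{thm:main} holds for every $S\subseteq G$ such that $nS$ is infinite for all $n\in\N$.
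\end{proposition}

For $\kappa>\cont$, the next corollary and Proposition~\ref{prop:wide} give Theorems 2.5 and 2.6 of \cite{DS}. Proposition~\ref{prop:countable} is used only for $\kappa\le\cont$.

\begin{corollary}\label{cor:char}
Let $\kappa$ be an infinite cardinal and $S$ a subset of a group $G$. These conditions are equivalent:
\begin{itemize}
\item[(i)] $|nS|\ge\log\kappa$ for all $n\in\N$;
\item[(ii)] some homomorphism $\pi:G\to\T^\kappa$ maps $S$ onto a dense set.
\end{itemize}
When they hold, $\pi$ can be taken injective if and only if $|G|\le2^\kappa$.
\end{corollary}

\begin{proof}
(i)$\to$(ii) Put $\tau=\log\kappa$, so that $\tau\le\kappa\le2^\tau$. Apply Proposition~\ref{prop:wide} and Theorem~\ref{thm:main} if $\tau>\omega$, and Proposition~\ref{prop:countable} if $\tau=\omega$. Since $|\T^\kappa|=2^\kappa$, this proves the last assertion too.

(ii)$\to$(i) Multiplication by $n$ is a continuous surjection of $\T^\kappa$, so $D=\pi(nS)$ is dense and, in particular, infinite. The $\kappa$ coordinate projections are continuous and distinct, so their restrictions to $D$ are distinct. Hence $\kappa\le\cont^{|D|}=2^{|D|}$, and $\log\kappa\le|D|\le|nS|$.
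\end{proof}

\begin{remark}
For $\kappa=2^\tau$, the abstract of \cite{DS} states this equivalence with $\tau$ in place of $\log2^\tau$. The existence of $\pi$ follows from the above, but the converse requires $\log2^\tau=\tau$. For instance, if $2^{\omega_1}=\cont$, then a countable dense subgroup $G=S$ of $\T^\cont$ is a counterexample with $\tau=\omega_1$. Theorems 2.5 and 2.6 of \cite{DS} have the correct bound.
\end{remark}

\section{Potentially dense sets}\label{sec:markov}

\begin{corollary}\label{cor:markov}
Let $G$ be an infinite group with $|nG|=|G|$ for all $n\in\N$. These conditions on a set $S\subseteq G$ are equivalent:
\begin{itemize}
\item[(a)] $S$ is potentially dense;
\item[(b)] $G$ carries a precompact Hausdorff group topology in which $S$ is dense;
\item[(c)] $|nS|\ge\log\log|G|$ for all $n\in\N$.
\end{itemize}
\end{corollary}

\begin{proof}
(c)$\to$(b) Corollary~\ref{cor:char} with $\kappa=\log|G|$ embeds $G$ in the compact group $\T^\kappa$ so that $S$ is dense. Take the subspace topology.

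(b)$\to$(a) is trivial.

(a)$\to$(c) If $S$ is dense in $G$, then $nS$ is dense in the infinite Hausdorff space $nG$, and so is infinite. A Hausdorff space with a dense subset $D$ has at most $2^{2^{|D|}}$ points \cite[Theorem 1.5.3]{Eng}. Thus $|G|=|nG|\le2^{2^{|nS|}}$.
\end{proof}

The hypothesis holds for infinite divisible groups. It also holds for infinite groups in which each kernel $\{g:ng=0\}$ has size less than $|G|$, such as those whose $p$-ranks are all finite (the {\em almost torsion-free\/} groups). So Corollary~\ref{cor:markov} contains Corollaries 3.5 and 3.6 of \cite{DS}.

\begin{remark}
When $|G|\le2^\cont$, Proposition~\ref{prop:countable} is relevant even for uncountable $S$. The subset $S=\Z\oplus\Z(2)^{(\omega_1)}$ of the divisible group $\Q\oplus(\Q/\Z)^{(\omega_1)}$ satisfies (c), but it is not $\omega$-wide, because $2S\subseteq\grp{(1,0)}$. Accordingly, \cite[Proposition 2.2(i)]{DS} should be read with $\tau$ uncountable.
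\end{remark}

\section{Two lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:char}
Let $\tau$ be an infinite cardinal, and let a group $H$ be generated by elements $x_\alpha$ $(\alpha<\tau)$. Put $H_\alpha=\grp{\{x_\beta:\beta<\alpha\}}$, and suppose that $n_\alpha\in\N$ and $n_\alpha!\,x_\alpha\notin H_\alpha$ for all $\alpha<\tau$. Then for each $h\in H\setminus\{0\}$ and each function $f:\tau\to\T$ there is a character $\chi$ of $H$ such that
$$
\chi(h)\ne0\qquad\text{and}\qquad\|\chi(x_\alpha)-f(\alpha)\|\le1/n_\alpha\ \text{ for all large }\alpha<\tau.
$$
\end{lemma}

\begin{proof}
Pick $\gamma<\tau$ with $h\in H_\gamma$, and a character $\chi$ of $H_\gamma$ with $\chi(h)\ne0$. We extend $\chi$ along the chain $H_\alpha$ $(\gamma\le\alpha\le\tau)$, taking unions at limit ordinals.

Suppose that $\chi$ is defined on $H_\alpha$, where $\alpha<\tau$, and write $\{k\in\Z:kx_\alpha\in H_\alpha\}=m\Z$ with $m\ge0$. Since $n_\alpha!\notin m\Z$, either $m=0$ or $m>n_\alpha$. The solutions $t\in\T$ of
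$$
mt=\chi(mx_\alpha)
$$
thus form the whole circle or a set of more than $n_\alpha$ equally spaced points. Choose a solution with $\|t-f(\alpha)\|\le1/n_\alpha$, and extend $\chi$ to $H_{\alpha+1}$ by $g+kx_\alpha\mapsto\chi(g)+kt$ for $g\in H_\alpha$ and $k\in\Z$. This is well defined: if $g+kx_\alpha=0$, then $k\in m\Z$, so $kt=\chi(kx_\alpha)=-\chi(g)$.
\end{proof}

The second lemma records two textbook facts, the first being the classical Hewitt-Marczewski-Pondiczery theorem for the circle. We recall the usual proofs for completeness.

\begin{lemma}\label{lem:standard}
Let $\tau$ and $\kappa$ be infinite cardinals.
\begin{itemize}
\item[(i)] If $\kappa\le2^\tau$, then $\T^\kappa$ has a dense subset of size at most $\tau$.
\item[(ii)] Every group $N$ with $|N|\le2^\kappa$ embeds in $\T^\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix distinct sets $X_\xi\subseteq\tau$ $(\xi<\kappa)$. Take all points $\xi\mapsto u(X_\xi\cap F)$, where $F\subseteq\tau$ is finite and $u$ maps the subsets of $F$ to $\Q/\Z$. There are at most $\tau$ of them. They form a dense set, since finitely many of the $X_\xi$ always have distinct traces on some finite $F$.

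(ii) The group $\T^\kappa$ contains a copy of $\Q^\kappa\oplus\bigoplus_{p\text{ prime}}\Z(p)^\kappa$, and each summand is a vector space of dimension $2^\kappa$ over $\Q$ or $\Z(p)$. Let $X\subseteq N$ be a maximal independent set of elements of infinite or prime order. Then $\grp{X}$ embeds in $\T^\kappa$. By maximality, every non-zero subgroup of $N$ meets $\grp{X}$ non-trivially, so any extension of this embedding to $N$ has zero kernel.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take a dense set $Y\subseteq\T^\kappa$ with $|Y|\le\tau$. List $Y\times\N$ as $(y_\alpha,n_\alpha)$ $(\alpha<\tau)$ so that each pair occurs $\tau$ times, and hence for arbitrarily large $\alpha$. As $S$ is $\tau$-wide, we can successively choose $x_\alpha\in S$ with
$$
n_\alpha!\,x_\alpha\notin\grp{\{x_\beta:\beta<\alpha\}}.
$$
These elements are distinct, so they generate a subgroup $H$ of size $\tau$.

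Split $\kappa$ into two sets $A$ and $B$ of size $\kappa$. Since $\tau\le\kappa$, we can choose non-zero elements $h_\xi\in H$ $(\xi<\kappa)$ with $\{h_\xi:\xi\in A\}=H\setminus\{0\}$. For each $\xi<\kappa$, Lemma~\ref{lem:char} gives a character $\chi_\xi$ of $H$ such that $\chi_\xi(h_\xi)\ne0$ and
\begin{equation}\label{eq:approx}
\|\chi_\xi(x_\alpha)-y_\alpha(\xi)\|\le1/n_\alpha\quad\text{for all large }\alpha<\tau.
\end{equation}
Put $\varphi=(\chi_\xi)_{\xi<\kappa}:H\to\T^\kappa$, and write $\varphi=(\varphi_A,\varphi_B)$ according to $\T^\kappa=\T^A\times\T^B$. We check that every homomorphism $\pi:G\to\T^\kappa$ extending $\varphi$ satisfies (i) and (ii), and that one of them satisfies (iii).

\smallskip
(i) Each non-zero element of $H$ equals $h_\xi$ for some $\xi\in A$, so already $\varphi_A$ is injective.

\smallskip
(ii) Every non-empty open subset of $\T^\kappa$ contains a set
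$$
W=\{z\in\T^\kappa:\|z(\xi)-y(\xi)\|\le1/n\text{ for all }\xi\in F\}
$$
with $y\in Y$, $n\in\N$ and $F\subseteq\kappa$ finite. For all large $\alpha$, the inequality in \eqref{eq:approx} holds for all $\xi\in F$ at once. One such $\alpha$ has $(y_\alpha,n_\alpha)=(y,n)$, and then $\varphi(x_\alpha)\in W$.

\smallskip
(iii) Suppose that $|G|\le2^\kappa$. Extend $\varphi_A$ to a homomorphism $\pi_A:G\to\T^A$, and let $N$ be its kernel. Then $H\cap N=\{0\}$, as $\varphi_A$ is injective. Take an embedding $\iota:N\to\T^B$ from Lemma~\ref{lem:standard}(ii). The homomorphism on $H\oplus N$ that equals $\varphi_B$ on $H$ and $\iota$ on $N$ extends to a homomorphism $\pi_B:G\to\T^B$. Now $\pi=(\pi_A,\pi_B)$ extends $\varphi$, and $\ker\pi=N\cap\ker\pi_B=\ker\iota=\{0\}$. \qed

\section{Proof of Proposition~\ref{prop:countable}}\label{sec:countable}

In Section~\ref{sec:proof}, wideness served only to find distinct elements of $S$ satisfying the conclusion of Lemma~\ref{lem:char} for the given numbers $n_\alpha$. So it is enough to find such elements, for given $n_k$ $(k<\omega)$, when all $nS$ are infinite and $S$ is not $\omega$-wide. We use the classical interpolation argument for lacunary sequences; see \cite{GH2,KR}.

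For some $n$, the infinite set $nS$ lies in a finitely generated subgroup of $G$, which is a direct sum of some $\Z^r$ and a finite group. One of its $r$ projections onto $\Z$ is unbounded on $nS$. Extending it, we get a homomorphism $\lambda:G\to\R$ that is unbounded on $S$. Choose $x_k\in S$ $(k<\omega)$ so that the numbers $a_k=\lambda(x_k)$ satisfy $|a_{k+1}|\ge2n_k|a_k|>0$, and let $H$ be the subgroup generated by the $x_k$.

Let $h\in H\setminus\{0\}$ and $f:\omega\to\T$. Take a character $\psi$ of $H$ with $\psi(h)\ne0$, and $j<\omega$ with $|\lambda(h)|/|a_j|<\|\psi(h)\|$. For $k=j,j+1,\dots$, choose $t_k\in\R$ such that
$$
|t_k|\le\frac1{2|a_k|}\qquad\text{and}\qquad\psi(x_k)+(t_j+\dots+t_k)a_k\equiv f(k)\pmod1.
$$
Then $\sum_{i\ge k}|t_i|\le1/|a_k|$ for all $k\ge j$. Put $t=\sum_{i\ge j}t_i$, and let $\chi$ be the character $\psi+t\lambda\pmod1$ of $H$. We have $\chi(h)\ne0$, because $|t\lambda(h)|<\|\psi(h)\|$. Finally, for $k\ge j$,
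$$
\|\chi(x_k)-f(k)\|\le|a_k|\sum_{i>k}|t_i|\le\frac{|a_k|}{|a_{k+1}|}\le\frac1{n_k},
$$
as required. \qed

\end{document}
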